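\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\cost}{\operatorname{cost}}

\numberwithin{equation}{section}

\title{A Short Proof for Metric Facility Location\\ under Batched Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study online metric facility location when an adversary groups
$n$ clients into $B$ batches and only the order of the batches is random.
Grandoni, Leonardi, and Russo (2026) showed that the optimal competitive
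ratio is
\[
 \Theta\!\left(\min\left\{\log(B+1),\sqrt{\log(n-B+2)}\right\}\right),
\]
whether or not opening costs are uniform. We give a short, self-contained
proof of their theorem. One algorithm, which knows neither $n$ nor $B$,
and one analysis cover both cost models. The square root comes from cutting
the sequence of batches in two. A short initial segment carries so little of
the optimal connection cost that a worst-case bound suffices for it, and the
remaining batches contribute the tail of a harmonic sum. We also shorten the
proof of the matching lower bound.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In online metric facility location~\cite{Mey01}, clients appear over time
in a metric space. An algorithm may open a facility at a site $y$ for a price
$f(y)$, and it must connect each new client to an open facility, paying the
distance between them. No decision can be undone. The prices are
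\emph{uniform} when they are all equal, and \emph{nonuniform} in general.

The optimal competitive ratio for $n$ clients is constant when they come in
random order~\cite{Mey01}, and it is $\Theta(\log n/\log\log n)$ when an
adversary orders them~\cite{Fot08}. The \emph{batched random-order model}
of Gupta, Kehne, and Levin~\cite{GKL22} lies between these two settings.
The adversary divides the clients into $B$ groups, and the groups are then
presented in random order.

Grandoni, Leonardi, and Russo~\cite{GLR26} recently determined the optimal
ratio in this model for every $n$ and $B$. Theirs is the only proof we know.
Its upper bound sorts certain openings into three classes and counts each
class separately. For nonuniform costs the count is repeated at every price
level, and several further estimates are needed to combine the levels. We
show that the theorem follows from a few elementary bounds, only one of which
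involves price levels.

\subsection{Our results and techniques}

We prove the main result of~\cite{GLR26} in full, including its constant
coefficient on the optimal connection cost.

\medskip
\noindent\textbf{Theorem (Informal version of Theorems~\ref{thm:upper}
and~\ref{thm:lower}).}
\emph{With uniform or nonuniform opening costs, the best competitive ratio
that a randomized algorithm can achieve on $n$ clients in $B$ randomly ordered
batches is $\Theta(\Lambda)$, where}
\begin{equation}\label{eq:lambda}
 \Lambda=\min\left\{\log_2(B+1),\sqrt{\log_2(n-B+2)}\right\}.
\end{equation}

\paragraph{Upper bounds.}
Consider a cluster $C$ of an optimal solution, with opening cost $f_C$ and
connection cost $\conn(C)$.\medskip

\noindent $\rhd$ \textbf{The algorithm.}
As in~\cite{GLR26}, each batch is shuffled and its clients are handled
individually. A client $v$ draws a uniform \emph{discount} $U_v\in(0,1)$
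and finds the site $y$ that minimizes $d(v,y)+U_vf(y)$. It opens $y$ if this
value is less than its distance to the open facilities. This is the
penalized-distance rule of Peng and Tang~\cite{PT26}, with a random multiplier
in place of their time-dependent one. For uniform costs it is Meyerson's rule.
In any order, the clients of $C$ within distance $r$ of its center cost $O(f_C)$
in total, plus $O(r)$ each (Lemma~\ref{lem:ball}). After this lemma the
analysis never again compares two prices.\medskip

\noindent $\rhd$ \textbf{Early and late batches.}
Fix $\rho\ge2$, and call the first $\lfloor B/\rho\rfloor$ batches
\emph{early} and the others \emph{late}. Splitting $C$ into rings whose radii
grow by a factor $\rho$ shows that any set $S\subseteq C$, in any order, costs
\[
 O\!\left(1+\frac{\log n}{\log\rho}\right)f_C+O(\rho)\conn(S)
\]
(Lemma~\ref{lem:rings}). The early clients carry at most a $1/\rho$ fraction
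of $\conn(C)$ in expectation, so for them the factor $\rho$ cancels. On the
other hand, the $k$th batch costs $O(f_C/k+\conn(C)/B)$
(Lemma~\ref{lem:kth}), so the late batches together cost
$O(\log\rho)f_C+O(\conn(C))$. Taking $\log\rho\approx\sqrt{\log n}$
gives the ratio $O(\sqrt{\log n})$. Taking $\rho>B$ leaves no early batch and
gives $O(\log(B+1))$.\medskip

\noindent $\rhd$ \textbf{The dependence on $n-B$.}
A set $S\subseteq C$ whose members are exchangeable in the order costs
$O(f_C+\conn(S))$ (Lemma~\ref{lem:exchangeable}). We need this fact for the
clients of one batch, and it applies equally to the clients that form singleton
batches. Setting the latter aside leaves at most $2(n-B)$ clients for the
ring bound.

\paragraph{Matching lower bounds.}
We use the hard instance of~\cite{GLR26}, rewritten on binary strings.
Each depth is shown directly to cost at least $1/4$, which replaces the
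charging between consecutive records in their proof.

\paragraph{Comparison with the original proof.}
The trade-off between $\log n/\log\rho$ and $\log\rho$ already appears
in~\cite{GLR26}, where it comes from classifying openings by their progress
and their lottery values. The new step here is to obtain it by cutting the
batch sequence. Together with the discount rule, this removes the three-case
count, the record bounds at each price level, the distinction between regular
and nonregular certifications, and the separate treatment of uniform costs.
It also removes the need to run two copies of the algorithm. The upper bound
now rests on five short lemmas. For nonuniform costs our algorithm differs
from theirs, and we make no claim about their marginal rule.

\subsection{Related work}

\paragraph{Online metric facility location.}
Our lemmas adapt several known arguments, and we prove each of them in full.
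The division of a cluster into a near half and a far half, and its division
into rings, go back to Meyerson~\cite{Mey01}. Rings of large ratio give the
optimal adversarial bound of Fotakis~\cite{Fot08}. Counting only a well-placed
subset of the openings, as we do in Lemma~\ref{lem:ball}, is in the spirit of
the balanced openings of Kaplan, Naori, and Raz~\cite{KNR23} and of Huang and
Jiang~\cite{HJ26}. Peng and Tang~\cite{PT26} analyze their rule in ordinary
random order with $n$ known, through an envelope decomposition of which
Lemma~\ref{lem:charge} is a continuous analogue. Patton, Russo, and
Singla~\cite{PRS23} also sample a single price level for each client.

\paragraph{Algorithms in the random-order model.}
From~\cite{GLR26} we take the shuffling of batches, the pairing of near and
far clients (their Claim~4.7), the records of static keys (their Lemma~3.5),
and the count of clients in nonsingleton batches (their Observation~2.2).
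Their lower-bound instance in turn builds on the hidden path of
Fotakis~\cite{Fot08}. Other partially random orders are studied by
Lang~\cite{Lan18} and in~\cite{KNR23}. Our bound for the late batches
resembles results for algorithms that see a random $p$-fraction of the input
in advance, whose ratios depend on $\log(1/p)$~\cite{AFGS22,HKL26}. We do not
use those results.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a metric $d$, a set of sites with prices $f(y)>0$,
and $n$ clients divided into $B$ nonempty batches, all fixed in advance by an
oblivious adversary. The batches are presented in uniformly random order.
The algorithm sees a whole batch and must connect all of its clients before it
sees another. Clients at the same point are regarded as distinct.

\paragraph{Notation.}
Let $d(v,F)$ be the distance from $v$ to the set $F$, infinite if $F$ is
empty, and let $[x]_+=\max\{x,0\}$. Fix an optimal solution and write its
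cost as $\OPT=\OPT_{\rm conn}+\OPT_{\rm open}$. A \emph{cluster} $C$ is the
set of clients that it assigns to one facility $c$. For $v\in C$ and
$S\subseteq C$, put $d_v=d(c,v)$ and $\conn(S)=\sum_{v\in S}d_v$.
The algorithm pays $\cost(v)$ while handling $v$, and $\ALG$ in total.

\paragraph{Clients and facility sites.}
For the upper bound we round every price up to a power of two, and $f$
denotes the rounded price. The algorithm's true cost is at most its rounded
cost, and the prices $f_C=f(c)$ satisfy $\sum_Cf_C\le2\OPT_{\rm open}$.
As in~\cite{GLR26}, there are finitely many rounded prices, and each client has
a nearest site among those of at most any given price. This is automatic for
finitely many sites. The sites and their prices are known to the algorithm,
and clients need not be sites. If prices are uniform and every client is a
site, the algorithm opens only at clients and need not know the metric in
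advance.

\section{Uniform and nonuniform opening costs}\label{sec:upper}

We assign a charge to each client and bound the total charge of four kinds of
subsets of a cluster. The theorem follows by adding these bounds.

\begin{theorem}[Upper bound]\label{thm:upper}
For arbitrary positive opening costs, there is an algorithm that knows neither
$n$ nor $B$ and satisfies, for all $1\le B\le n$,
\[
 \E[\ALG]\le88\,\OPT_{\rm conn}+272\,\Lambda\,\OPT_{\rm open}.
\]
\end{theorem}

\subsection{The algorithm and its charges}

Shuffle each batch uniformly and independently. We call the resulting order of
all clients the \emph{processing order}. Let $F_v$ and $F_v^+$ be the sets of
open facilities just before and just after $v$ is handled. For $t\in[0,1]$,
define
\[
 \phi_v(t)=\min_y\,\{d(v,y)+tf(y)\},
\]
where $y$ ranges over the sites. Client $v$ is handled as follows.
\begin{quote}
Draw $U_v$ uniformly from $(0,1)$. Let $R_v=\phi_v(U_v)$, and let $y_v$ be a
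site attaining this minimum. If $R_v<d(v,F_v)$, open $y_v$. Connect $v$ to its
nearest open facility.
\end{quote}
In the analysis we regard the discounts $U_v$ as drawn in advance,
independently of each other and of the processing order. Let $\mathcal H_v$
consist of the processing order and the discounts of the clients before $v$.
Whether or not $y_v$ is opened,
\begin{equation}\label{eq:after}
 d(v,F_v^+)\le\min\{d(v,F_v),R_v\}.
\end{equation}

The \emph{charge} of $v$ is the cheapest way to serve it at full price:
\[
 g_v=g(v,F_v),\qquad\text{where}\qquad g(v,F)=\min\{d(v,F),\phi_v(1)\}.
\]
Adding facilities cannot increase $g(v,F)$, and the triangle inequality gives
$g(v,F)\le g(u,F)+d(u,v)$. We write $G(S)=\sum_{v\in S}g_v$.

\begin{lemma}[Reduction to charges]\label{lem:charge}
If $\alpha$ and $\beta$ are determined by $\mathcal H_v$, then
\begin{equation}\label{eq:window}
 \E\bigl[f(y_v)\mathbf1_{\{\alpha<R_v<\beta\}}\bigm|\mathcal H_v\bigr]
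 =\bigl[\min\{\beta,\phi_v(1)\}-\max\{\alpha,\phi_v(0)\}\bigr]_+.
\end{equation}
Consequently, $\E[\cost(v)]\le2\E[g_v]$.
\end{lemma}
\begin{proof}
The function $\phi_v$ is a minimum of finitely many strictly increasing linear
functions. Away from its breakpoints, its slope is the price of the minimizing
site. The left side of \eqref{eq:window} is therefore
$\int_0^1\phi_v'(t)\mathbf1_{\{\alpha<\phi_v(t)<\beta\}}\,dt$, and substituting
$z=\phi_v(t)$ gives the right side. With $\alpha=0$ and $\beta=d(v,F_v)$, this
bounds the conditional expected opening cost by $g_v$. The connection cost is
at most $g_v$ by \eqref{eq:after}, since $R_v\le\phi_v(1)$.
\end{proof}

From now on we fix a cluster $C$ with center $c$. Since $c$ is a site,
\begin{equation}\label{eq:center}
 \phi_v(t)\le d_v+tf_C\qquad\text{for all }v\in C.
\end{equation}
The next three lemmas hold for a run that starts from any fixed set of open
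facilities. They can thus be applied to a single batch after conditioning on
the earlier ones.

\subsection{Summing charges in an arbitrary order}

\begin{lemma}[Clients in a ball]\label{lem:ball}
Fix the processing order. If $S\subseteq C$ and $d_v\le r$ for all $v\in S$,
then
\[
 \E[G(S)]\le2f_C+6r|S|.
\]
\end{lemma}
\begin{proof}
Call $v\in S$ \emph{marked} if $2r<R_v<g_v-4r$. Since $\phi_v(0)\le r$ and
$g_v\le\phi_v(1)$, identity \eqref{eq:window} gives
\[
 \E\bigl[f(y_v)\mathbf1_{\{v\text{ is marked}\}}\bigm|\mathcal H_v\bigr]
 =[g_v-6r]_+\ge g_v-6r.
\]
It suffices to show that the prices $f(y_v)$ of the marked clients always sum
to at most $2f_C$. They are powers of two, so we need only check that they are
at most $f_C$ and distinct.

If $f(y_v)\ge2f_C$, then $U_vf_C\le R_v/2$, and \eqref{eq:center} gives
$R_v\le r+R_v/2$. Hence $R_v\le2r$ and $v$ is not marked.

Next, suppose that a marked client $u$ precedes $v\in S$ and that
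$f(y_u)=f(y_v)$. Then $u$ opened $y_u$, because $R_u<g_u\le d(u,F_u)$. It also
preferred $y_u$ to the equally priced $y_v$, so $d(u,y_u)\le d(u,y_v)$.
Therefore
\[
 g_v\le d(v,y_u)\le d(u,v)+d(u,y_v)\le2d(u,v)+d(v,y_v)\le4r+R_v,
\]
and $v$ is not marked.
\end{proof}

\begin{lemma}[Rings]\label{lem:rings}
Fix the processing order, an integer $L\ge1$, and $\rho\ge2$. If $S\subseteq C$
and $|S|\le\rho^L$, then
\[
 \E[G(S)]\le(2L+8)f_C+6\rho\conn(S).
\]
\end{lemma}
\begin{proof}
A client with $d_v>f_C$ has $g_v\le2d_v$ by \eqref{eq:center}. For
$0\le i<L$, let $S_i$ contain the clients of $S$ with
$f_C/\rho^{i+1}<d_v\le f_C/\rho^i$. Lemma~\ref{lem:ball} gives
$\E[G(S_i)]\le2f_C+6\rho\conn(S_i)$. The remaining clients number at most
$\rho^L$ and have $d_v\le f_C/\rho^L$, so the same lemma bounds their expected
charge by $8f_C$.
\end{proof}

\subsection{Summing charges within a batch}

Call a set of clients \emph{exchangeable} if swapping any two of them preserves
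the distribution of the processing order. Any subset of a batch is
exchangeable, even after the order of the batches is fixed. Any set of clients
that form singleton batches is exchangeable as well, because the batch order
is uniform.

\begin{lemma}[Exchangeable clients]\label{lem:exchangeable}
If $S\subseteq C$ is exchangeable, then
\[
 \E[G(S)]\le6f_C+19\conn(S).
\]
\end{lemma}
\begin{proof}
Assume $S\ne\varnothing$. Let $N$ consist of the $\lceil|S|/2\rceil$ clients
of $S$ nearest to $c$, and let $r=\max_{u\in N}d_u$. At least
$|S\setminus N|+1\ge|N|$ clients of $S$ have $d_v\ge r$, so
$r|N|\le\conn(S)$. Averaging Lemma~\ref{lem:ball} over the processing order
gives $\E[G(N)]\le2f_C+6\conn(S)$.

Match the clients of $S\setminus N$ to distinct clients of $N$. Suppose $v$ is
matched to $u$, and let $F$ be the set of facilities open just before the
earlier of the two is handled. Swapping $u$ and $v$ leaves $F$ unchanged, so
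given $F$, client $u$ is the earlier one with probability $1/2$. In that case
$g_u=g(u,F)$, and hence $\E[g(u,F)]\le2\E[g_u]$. Since
$g_v\le g(v,F)\le g(u,F)+d_u+d_v$, we obtain
\[
 \E[g_v]\le2\E[g_u]+d_u+d_v.
\]
Summing over the pairs gives $\E[G(S)]\le3\E[G(N)]+\conn(S)$, as required.
\end{proof}

\subsection{Bounding the charge of each batch}

Let $C_k$ be the set of clients of $C$ in the $k$th batch to arrive. Note that
$\E[\conn(C_k)]=\conn(C)/B$.

\begin{lemma}[The $k$th batch]\label{lem:kth}
For $1\le k\le B$,
\[
 \E[G(C_k)]\le\frac{12f_C}{k}+\frac{19\conn(C)}{B}.
\]
\end{lemma}
\begin{proof}
Give each $v\in C$ the key $Z_v=2d_v+U_vf_C$. By \eqref{eq:after} and
\eqref{eq:center}, $d(c,F_v^+)\le d_v+R_v\le Z_v$. Thus the distance $D$ from
$c$ to the facilities open before the $k$th batch is at most every key in
$C_1\cup\dots\cup C_{k-1}$. Let $\mathcal E$ be the event that $Z_v<D$ for some
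$v\in C_k$. On $\mathcal E$, the $k$th batch contains a key smaller than all
keys in earlier batches. Given the keys and the set of the first $k$ batches,
each of these batches is equally likely to be the last of them. Hence
$\Prb(\mathcal E)\le1/k$.

Let $\mathcal H$ consist of the batch order together with the shuffles and
discounts of the first $k-1$ batches. It determines $C_k$ and $D$. Put
$p=\Prb(\mathcal E\mid\mathcal H)$. We claim that
\begin{equation}\label{eq:conditional}
 \E[G(C_k)\mid\mathcal H]\le12pf_C+19\conn(C_k).
\end{equation}
If $p\ge1/2$, this follows from Lemma~\ref{lem:exchangeable}. Otherwise, for
each $v\in C_k$, the probability $p_v=\Prb(Z_v<D\mid\mathcal H)$ is less than
one and so equals $[D-2d_v]_+/f_C$. It follows that
$g_v\le D+d_v\le p_vf_C+3d_v$. The keys are independent, so
$1-p=\prod_v(1-p_v)\le\exp(-\sum_vp_v)$, and therefore
$\sum_vp_v\le-\ln(1-p)\le2p$. Thus $G(C_k)\le2pf_C+3\conn(C_k)$, which proves
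\eqref{eq:conditional}. The lemma follows by taking expectations, since
$\E[p]\le1/k$.
\end{proof}

\subsection{Summing the batches}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L=\lceil\Lambda\rceil+1$ and $\rho=2^L$. If the minimum in
\eqref{eq:lambda} is attained by its first term, then $\rho>B$. Otherwise
$\rho^L=2^{L^2}\ge2^{\Lambda^2+1}\ge2(n-B)$. Call the $k$th batch \emph{early}
if $k\le B/\rho$, and \emph{late} otherwise. We cover $C$ by three sets.\medskip

\noindent\emph{(1) Clients in singleton batches.}
These are exchangeable, so by Lemma~\ref{lem:exchangeable} their expected
charge is at most $6f_C+19\conn(C)$.\medskip

\noindent\emph{(2) Clients in early nonsingleton batches.}
Call this set $S$. If $\rho>B$, it is empty. Otherwise
$|S|\le2(n-B)\le\rho^L$, because a batch of size $s\ge2$ has $s\le2(s-1)$ and
the numbers $s-1$ sum to $n-B$ over all batches. Each client is in an early
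batch with probability at most $1/\rho$, so $\E[\conn(S)]\le\conn(C)/\rho$.
Applying Lemma~\ref{lem:rings} for each processing order and averaging gives
\[
 \E[G(S)]\le(2L+8)f_C+6\conn(C).
\]

\noindent\emph{(3) Clients in late batches.}
We have $\sum_{B/\rho<k\le B}1/k\le1+\ln\rho\le1+L$. By Lemma~\ref{lem:kth},
the expected charge of these clients is at most
$12(1+L)f_C+19\conn(C)$.\medskip

Charges are nonnegative, and $L\le\Lambda+2$ with $\Lambda\ge1$. Hence
\[
 \E[G(C)]\le44\conn(C)+(14L+26)f_C\le44\conn(C)+68\Lambda f_C.
\]
Finally, $\E[\ALG]\le2\sum_C\E[G(C)]$ by Lemma~\ref{lem:charge}, and
$\sum_Cf_C\le2\OPT_{\rm open}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The instance below is a variant of the one in~\cite[Section~5]{GLR26}.
Every point is a site of price one. The algorithm may know the metric and all
batch sizes from the start.

\begin{lemma}[A hard distribution]\label{lem:hard}
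Let $h\ge1$ be an integer with $2^h\le B$ and $2^{h^2}\le n-B+2$. There is a
distribution on instances with exactly $n$ clients and $B$ batches such that
$\OPT\le3$ always and $\E[\ALG]\ge h/4$ for every algorithm.
\end{lemma}
\begin{proof}
Let $m=2^h$. The points are the binary strings of length at most $h+1$. Two
distinct strings are at distance $m^{-\ell}$, where $\ell$ is the length of
their longest common prefix. This is an ultrametric. Choose $\sigma$ uniformly
from $\{0,1\}^{h+1}$, and let $\sigma_i$ be its prefix of length $i$. For
$1\le i\le h$, create $2^{h-i}$ batches \emph{of depth $i$}, each consisting of
$m^{i-1}$ clients at $\sigma_i$.

This uses $m-1<B$ batches and $n_0\le(m-1)m^{h-1}\le m^h-1$ clients. Since
$n_0-(m-1)\le m^h-2\le n-B$, we have $n-n_0\ge B-(m-1)\ge1$. We can therefore
put the other $n-n_0$ clients at the empty string, in $B-(m-1)$ nonempty
batches of depth $0$ whose sizes do not depend on $\sigma$. If facilities are
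opened at $\sigma$ and at the empty string, each batch of depth $i\ge1$ costs
$m^{i-1}m^{-i}=1/m$. Hence $\OPT\le3$.

For $1\le i\le h$, let $A_i$ be the algorithm's connection cost on the batches
of depth $i$, plus the number of facilities it opens at strings that begin with
$\sigma_i$ but not with $\sigma_{i+1}$. These are disjoint parts of its cost,
so it suffices to show that $\E[A_i]\ge1/4$.

With probability $2^{h-i}/(2^{h-i+1}-1)>1/2$, some batch of depth $i$ precedes
all deeper batches. Fix such a batch order, the algorithm's random bits, and
$\sigma_i$. The run is then determined until the first batch of depth $i$ has
been served, while bit $i+1$ of $\sigma$ is still uniform. If at that moment no
open facility begins with $\sigma_i$, then each of the $m^{i-1}$ clients of the
batch has paid at least $m^{-(i-1)}$, so $A_i\ge1$. Otherwise, fix an open
facility that begins with $\sigma_i$. With probability at least $1/2$ it does
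not begin with $\sigma_{i+1}$, and then again $A_i\ge1$. Thus
$\E[A_i]\ge1/4$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $1\le B\le n$, no randomized algorithm has competitive ratio below
$\Lambda/14$ on instances with $n$ clients and $B$ batches, even with uniform
opening costs and a known metric.
\end{theorem}
\begin{proof}
Let $h=\bigl\lfloor\min\{\log_2B,\sqrt{\log_2(n-B+2)}\}\bigr\rfloor$, so that
$\Lambda\le h+2$. The ratio is always at least one. If $h\ge1$, then by
Lemma~\ref{lem:hard} some fixed $\sigma$ gives an instance with
$\E[\ALG]\ge h/4\ge(h/12)\OPT$. The ratio is therefore at least
$\max\{1,h/12\}\ge(h+2)/14\ge\Lambda/14$.
\end{proof}

\begin{thebibliography}{AFGS22}

\bibitem[AFGS22]{AFGS22}
C.~J. Argue, Alan Frieze, Anupam Gupta, and Christopher Seiler.
\newblock Learning from a sample in online algorithms.
\newblock In {\em Advances in Neural Information Processing Systems (NeurIPS)}, 2022.

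\bibitem[Fot08]{Fot08}
Dimitris Fotakis.
\newblock On the competitive ratio for online facility location.
\newblock {\em Algorithmica}, 50(1):1--57, 2008.

\bibitem[GKL22]{GKL22}
Anupam Gupta, Gregory Kehne, and Roie Levin.
\newblock Random order online set cover is as easy as offline.
\newblock In {\em Proceedings of FOCS 2021}, pages 1253--1264. IEEE, 2022.

\bibitem[GLR26]{GLR26}
Fabrizio Grandoni, Stefano Leonardi, and Matteo Russo.
\newblock Metric facility location under batched random order.
\newblock arXiv:2611.04920, 2026.

\bibitem[HJ26]{HJ26}
Yichen Huang and Shaofeng H.-C. Jiang.
\newblock The power of arrival times in random-order online facility location.
\newblock arXiv:2607.10564, 2026.

\bibitem[HKL$^+$26]{HKL26}
Anish Hebbar, Ravi Kumar, Roie Levin, Joseph Naor, and Debmalya Panigrahi.
\newblock Online algorithms with a sample: Tight bounds and adversarial robustness.
\newblock arXiv:2609.21889, 2026.

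\bibitem[KNR23]{KNR23}
Haim Kaplan, David Naori, and Danny Raz.
\newblock Almost tight bounds for online facility location in the random-order model.
\newblock In {\em Proceedings of SODA 2023}, pages 1523--1544. SIAM, 2023.

\bibitem[Lan18]{Lan18}
Harry Lang.
\newblock Online facility location against a $t$-bounded adversary.
\newblock In {\em Proceedings of SODA 2018}, pages 1002--1014. SIAM, 2018.

\bibitem[Mey01]{Mey01}
Adam Meyerson.
\newblock Online facility location.
\newblock In {\em Proceedings of FOCS 2001}, pages 426--431. IEEE, 2001.

\bibitem[PRS23]{PRS23}
Kalen Patton, Matteo Russo, and Sahil Singla.
\newblock Submodular norms with applications to online facility location and stochastic probing.
\newblock arXiv:2310.04548, 2023.

\bibitem[PT26]{PT26}
Bo~Peng and Zhihao~Gavin Tang.
\newblock Random-order online facility location beyond uniform opening costs.
\newblock arXiv:2607.22496, 2026.

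\end{thebibliography}

\end{document}
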